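# A τ-invariant criterion for contact (+1)-surgery on Legendrian links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Li and Wu gave a sufficient condition for contact $(+1)$-surgery on a Legendrian two-component link to have vanishing Ozsváth–Szabó invariant, and set the goal of finding a necessary and sufficient condition. We give one for links with any number of components. The totally twisted contact invariant is nonzero exactly when $\tau$ vanishes on all balanced cables of the link. If the surgery is a rational homology sphere, the same holds for the ordinary invariant, and it suffices to compute $\tau$ of one explicit knot. The main step is a converse to the relative adjunction inequality for traces of framed links.

## 1. Introduction

We work over $\mathbb F=\mathbb Z/2$. Let $L=L_1\cup\dots\cup L_n$ be an oriented Legendrian link in $(S^3,\xi_{std})$, and let $(Y_L,\xi_L)$ be the result of contact $(+1)$-surgery on every component. The surgery longitude $\lambda_i$ has framing $tb(L_i)+1$. Let $\Lambda$ be the linking matrix.

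Write $c(\xi_L)\in\widehat{HF}(-Y_L)$ for the contact invariant, and $\underline c(\xi_L)$ for its version with totally twisted coefficients in $\mathbb F[H_2(Y_L)]$ [OS4]. If $c\ne0$ then $\underline c\neq0$, and if $\underline c\ne 0$ then $\xi_L$ is tight. The two invariants coincide when $\det\Lambda\ne0$.

### Previous results

For a knot, Golla [Go] proved that $c(\xi_L)\ne0$ if and only if $tb=2\tau-1$, $rot=0$ and $\nu=\tau$. The last condition means $\varepsilon\ne-1$. Mark and Tosun [MT] extended this to rational surgeries, and Min and Varvarezos [MV] treated null-homologous knots in L-spaces.

For links, the relevant cobordism map can be expressed through the full link surgery complex [MO]. The known criteria in terms of numerical invariants are only sufficient for vanishing.

* Ding, Li and Wu [DLW1, Theorem 1.1] proved that $c(\xi_L)=0$ if $n=2$, $lk(L_1,L_2)\ne0$ and $\nu^+(L_2)=\nu^+(\overline{L_2})=0$. They also proved vanishing for Whitehead links. They call a necessary and sufficient condition their "ultimate goal".
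* In [DLW2] they proved vanishing for a knot in a rational homology sphere with $tb_{\mathbb Q}+|rot_{\mathbb Q}|<2\tau^*_{c(\xi)}-1$. They also showed that $c^+(\xi_L)=0$ if $L_2$ is an L-space knot and $lk(L_1,L_2)^2>2g(L_2)(tb(L_1)+1)$.

The analogous problem for contact homology is studied in [Zho, ALZ].

### Results

Let $L[N]$ be the link consisting of $2N$ parallel copies of each $\lambda_i$ on the boundary of a tubular neighbourhood of $L_i$, with $N$ copies oriented in each direction. For links, $\tau$ denotes Cavallo's invariant [Ca], which equals $\tau_{top}$ of Hedden and Raoux [HR].

For $\mathbf N=(N_1,\dots,N_n)\in\mathbb Z_{>0}^n$, Section 5 constructs a knot $K_{\mathbf N}(L)$ by banding together $N_i$ copies of each of $\pm\lambda_i$. The bands are specified by a Heegaard diagram.

**Theorem A.** *For every Legendrian link $L\subset(S^3,\xi_{std})$ the following are equivalent.*

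1. $\underline c(\xi_L)\ne0$.
2. $\tau(L[N])=0$ *for all* $N\ge1$.
3. $\tau(K_{\mathbf N}(L))=0$ *for all* $\mathbf N$.

*Suppose $\det\Lambda\ne0$, and let $N_0$ be the constant read off from the Heegaard diagram in (4.1). Then for any one $N\ge N_0$,*
$$c(\xi_L)\ne0\iff\tau(L[N])=0\iff\tau(K_{(N,\dots,N)}(L))=0 .$$

When $\det\Lambda=0$, condition (2) is therefore necessary for $c(\xi_L)\ne0$ and sufficient for tightness. In that case we prove the equivalence only for the twisted invariant.

Theorem A follows from a smooth statement. Let $J\subset S^3$ be any framed link, and let $X$ be its trace, viewed as a cobordism from $S^3$ to $Y$. Let $\underline F_{X,\mathfrak s}$ be the hat cobordism maps with totally twisted coefficients [OS3]. Define $J[N]$ as above, using the framing longitudes.

**Theorem B.** *The following are equivalent, where $K_{\mathbf N}$ are the knots constructed from $J$ in Section 5.*

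1. $\underline F_{X,\mathfrak s}\ne0$ *for some* $\mathfrak s$.
2. $\tau_{bot}(J[N])=0$ *for all* $N\geq 1$.
3. $\tau(K_{\mathbf N})=0$ *for all* $\mathbf N$.

*If $b_1(Y)=0$, it suffices to check (2) for one $N\ge N_0$, or (3) for one $\mathbf N$ with all $N_i\ge N_0$.*

That (1) implies the other two is an adjunction inequality of known type [HR]. The converse is the new part.

We also determine exactly which knots can play the role of $L_2$ in [DLW1, Theorem 1.1], and we give vanishing results with no Floer-theoretic hypothesis.

**Theorem C.**

1. *Let $K$ be a Legendrian knot. Then $c(\xi_L)=0$ for every Legendrian link $L$ in which $K$ is a component having nonzero linking number with some other component, if and only if $tb(K)<2\tau(K)-1$ or $\varepsilon(K)\ne1$.*
2. *Suppose that in some smooth diagram of $L$, for some $i\ne j$, the component $L_i$ passes under $L_j$ at least once, and always with the same sign. Then $c(\xi_L)=0$. This covers all non-split positive links with $n\ge2$.*
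3. *If $L$ has a non-split alternating sublink with at least two components, then $c(\xi_L)=0$.*

The "if" half of (1) is anticipated, without proof, in [DLW1, Remark 4.1]. Part (3) contains the Whitehead link result of [DLW1].

**Sources of ideas.** Cables with both orientations appear in the theory of lasagna modules [MN, RW, Ch], where Zhu [Zhu] showed that a nonzero cobordism map gives a nonzero Floer lasagna module. Our spiral curves resemble Hedden's cabling diagrams [He]. The telescoping argument is modelled on [DLW1] and on the direct limits of [EVZ]. The corner arguments come from [HKM].

## 2. Preliminaries

Holomorphic curves always avoid the basepoints called $z$. The basepoints called $w$ give the Alexander filtration, and $n_w$ denotes the total multiplicity at all of them.

For a $k$-component link $T$, the invariants $\tau(T)=\tau_{top}(T)$ and $\tau_{bot}(T)$ are defined from the knotification of $T$ in $\#^{k-1}S^1\times S^2$. They are the filtration levels of the top and bottom Floer classes [HR]. We use the following facts.

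**(T1)** We have $\tau_{bot}(\overline T)=-\tau(T)$. Reversing all orientations changes neither invariant. For knots, both are the usual $\tau$ [HR, OSS].

**(T2)** Suppose $T'$ is a *fusion* of $T$, meaning that it is obtained by oriented bands each joining two components. Then $\tau(T')\le\tau(T)$ and $\tau_{bot}(T')\ge\tau_{bot}(T)$. See [OSS, §8.3], with the identification $\tau_{top}=\tau_{max}$ of [HR].

**(T3)** Suppose a knot $K$ has a Seifert surface $S$ disjoint from $J$. In a Heegaard triple for surgery on $J$ compatible with $K$, every class of triangles $\psi$ from $\mathbf x$ to $\mathbf y$ with the standard third corner satisfies
$$A(\mathbf x)-A(\mathbf y)=n_w(\psi)-n_z(\psi).$$
Both Alexander gradings are computed using $S$. See [OS1, §8], and [Ze] for several basepoints.

The cores of the surgery solid tori generate $H_1(Y)$. So two surfaces in $Y$ with the same boundary are homologous if they have the same intersection numbers with these cores.

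**Lemma 2.1.** *Let $J$ be the mirror of $L$, with framings $-(tb(L_i)+1)$, so that $Y=-Y_L$. Then $\underline c(\xi_L)\ne0$ if and only if some $\underline F_{X,\mathfrak s}$ is nonzero.*

*Proof.* We repeat the naturality argument of [HKM], keeping track of triangle classes. Put $L$ on a page of a supporting open book, with connected complement and with page framing equal to contact framing. Choose a basis of arcs whose $j$th arc meets $L_i$ in $\delta_{ij}$ points. Adding negative Dehn twists along $L$ to the monodromy gives $\xi_L$.

We obtain a triple $(\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\gamma)$ for $X$. On the page containing $z$, the arcs of $\alpha_j,\gamma_j,\beta_j$ are successive push-offs. They bound a small triangle with vertices $x_j\in\alpha_j\cap\beta_j$, $\Theta_j\in\beta_j\cap\gamma_j$ and $y_j\in\alpha_j\cap\gamma_j$. Here $\mathbf x$ generates $\widehat{HF}(S^3)$, $\boldsymbol\Theta$ is the standard corner, and $\mathbf y$ represents $\underline c(\xi_L)$ [HKM, GH].

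Consider a nonnegative triangle domain with inputs $\mathbf x,\boldsymbol\Theta$ and $n_z=0$. Let $m$ be its multiplicity in the $j$th small triangle. Let $p,q$ be the multiplicities across the $\alpha$- and $\beta$-edges, and $r,s$ those in the opposite quadrants at $y_j$ and $\Theta_j$. The other two neighbouring regions contain $z$. The corner conditions are
$$m-p-q=1,\qquad m+s-q=1,\qquad m+r-p\le1 .$$
They force $m=1$ and $p=q=r=s=0$. Hence the output is $\mathbf y$. After subtracting the small triangles, every attaching curve has coefficient zero in the boundary. So the domain is the union of the small triangles.

Thus $\mathbf x$ maps to $\mathbf y$, up to a unit, in one Spin$^c$ structure, and to zero in all others. ∎

**Lemma 2.2.** *If some $\underline F_{X,\mathfrak s}\ne0$, then $\tau_{bot}(J[N])\ge0$ for all $N$.*

*Proof.* The link $J[N]$ bounds annuli in the exterior of $J$. In $Y$ it bounds disjoint meridian discs, whose total intersection number with each core is zero. These two surfaces are therefore homologous.

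Knotify away from $J$. This gives a knot in $Z=\#^{2nN-1}S^1\times S^2$ with a Seifert surface disjoint from $J$. In $Y\#Z$ it bounds a disc homologous to that surface.

The map $\underline F_{X,\mathfrak s}\otimes\mathrm{id}$ is injective on $\widehat{HF}(Z)$, and it is filtered by (T3). In the target, the subcomplex $\{A<0\}$ is acyclic. So no nonzero class of $\widehat{HF}(Z)$ has negative filtration level. ∎

## 3. A local model

### The diagram

Take a Heegaard triple subordinate to $J$ [OS3]. Thus $S^3=U_\alpha\cup_\Sigma U_\beta$, where $\Sigma=\partial U_\alpha$ has genus $g$. For $i\le n$, the curve $\beta_i$ is a meridian of $J_i$ and $\gamma_i$ is its framing longitude.

Choose disjoint once-holed tori $T_1,\dots,T_g\subset\Sigma$ with $\beta_j\subset T_j$ and $\gamma_i\subset T_i$. Put $z$ in their planar complement. For $i\le n$, identify $T_i$, preserving orientation, with $\mathbb R^2/\mathbb Z^2$ minus a small *hole* about $(\frac12,\frac12)$. We use the following curves and points, dropping the index $i$:
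$$\beta=\{x=0\},\qquad\gamma=\{y=0\},\qquad\delta=\{y=x+\tfrac12\},\qquad w^\pm=(\tfrac12,\mp\tfrac14).$$

Join $w^\pm$ to the hole by the short vertical segments, and continue through the planar part to $z$. This gives $2n$ arcs, the *legs*, which are disjoint except at $z$. They miss $\beta,\gamma,\delta$.

Isotope $\boldsymbol\alpha$ in $\Sigma\setminus z$ off the legs. By finger moves missing the legs, arrange that both sides of every $\alpha_k$ border the region containing $z$. The curves $\boldsymbol\alpha$ are now fixed.

For $N\ge1$ let $\beta^N=\{x=f_N(y)\}$. Here $f_N$ is smooth, odd and $1$-periodic. It is strictly decreasing on $[-\frac14,\frac14]$ and strictly increasing on $[\frac14,\frac34]$, and
$$f_N(-\tfrac14)=N-\tfrac14,\qquad f_N(-\tfrac18)=N-\tfrac12 .$$
Take $|f_N|$ small at the heights of the hole, so that $\beta^N$ is isotopic to $\beta$ in $T_i$.

The curve $\beta^N$ crosses each of the two legs $N$ times. With the legs oriented away from $z$, the two signs are opposite. Hence
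$$\beta^N\cdot(\text{sum of the legs})=0.\tag{3.1}$$

Let $Q_N$ be the component of $\beta^N\setminus\text{legs}$ containing the origin. We identify it with its lift through $(0,0)\in\mathbb R^2$. This lift consists of the decreasing branch, continued around both turning points back to $x=\pm(N-\frac12)$. Its two ends are the crossings of $\beta^N$ with the legs that are nearest to $w^+$ and $w^-$.

Let $b$ be obtained from $\beta$ by a thin finger move to the left along $y=-\frac14$, just past $w^+$. It crosses one leg once. Like $\beta$, it meets $\delta$ only at $r=(0,\frac12)$.

For $N\ge2$ we impose two more conditions on $f_N$. The ends of $Q_N$ lie closer to $w^\pm$ than the points where $b$ and $\beta^1$ cross the legs. Also $|f_N|>|f_1|$, except for transverse crossings at $y\in\frac12\mathbb Z$. Triple points are removed by small Hamiltonian perturbations.

### Floer complexes

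A *system* $\boldsymbol\eta$ consists of one of the above curves in each $T_i$ with $i\le n$, together with $\beta_j$ for $j>n$. When a curve is repeated in successive systems, we use a small Hamiltonian translate and the top intersection point, and omit both from the notation.

**In Sections 3 and 4 all polygons avoid $z$ and all $w_i^\pm$.** A polygon with no $\boldsymbol\alpha$-side is then a product of polygons in the tori.

Boundaries of domains are oriented counterclockwise. In a polygon for $(\boldsymbol\eta^0,\dots,\boldsymbol\eta^k)$, the side on $\boldsymbol\eta^j$, for $j\geq 1$, *ends* at the input in $\boldsymbol\eta^{j-1}\cap\boldsymbol\eta^j$. We write $\mu_2$ for the triangle product.

All diagrams used are weakly admissible. By our choice of $\boldsymbol\alpha$, a nonnegative periodic domain has no $\boldsymbol\alpha$-boundary, so it lies in the tori. In one torus we use, up to translates, only subsets of
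$$\{\beta,\gamma,\delta\},\quad\{\delta,\beta,\beta^N\},\quad\{\beta,\beta^1,\beta^N\},\quad\{\delta,b,\beta^N\}.$$
In the first three cases every periodic domain has signed area zero. In the last, a nonzero periodic domain has nonzero multiplicity at $w^-$.

Let $R=\mathbb F[t_1^{\pm1},\dots,t_n^{\pm1}]$. Let $C(\boldsymbol\eta)$ be generated by points of $\mathbb T_\alpha\cap\mathbb T_\eta$, together with a lift of the $\eta_i$-coordinate to the cylinder $\mathbb R\times\mathbb R/\mathbb Z$ for each $i\le n$. Polygons transport lifts along their non-$\boldsymbol\alpha$ sides, and $t_i$ acts by translation. Let $H(\boldsymbol\eta)$ be the homology.

Equivalently, a domain is weighted by the intersection numbers of its $\boldsymbol\alpha$-boundary with a vertical circle in each $T_i$. This is a local system on $\mathbb T_\alpha$ alone, so it changes no count of polygons without an $\boldsymbol\alpha$-side. Associativity and the surgery exact triangle [OS2, §4] therefore hold with their usual proofs. In particular, if we vary only the $i$th curve, then
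$$H(\dots\delta\dots)\xrightarrow{\ \mu_2(\cdot,\,r)\ }H(\dots\beta\dots)\xrightarrow{\ \mu_2(\cdot,\,(0,0))\ }H(\dots\gamma\dots)\tag{3.2}$$
is exact.

Let $\mathbf 1\in C(\boldsymbol\beta)$ be a cycle generating $\widehat{HF}(S^3)$, with all lifts on $x=0$. Suppose each $\eta_i$ is $\beta$, $\gamma$ or some $\beta^{N_i}$. Define $e(\boldsymbol\eta)\in H(\boldsymbol\eta)$ to be the image of $\mathbf 1$ under the triangle map whose corner is the origin in each torus where $\eta_i\ne\beta$. This corner is a cycle, by Lemma 3.2 below. By associativity, the curves may be changed one at a time in any order.

The coefficients of periodic domains on $\gamma_1,\dots,\gamma_n$ identify $H_2(X)$ with $\mathbb Z^n$, and $H_2(Y)$ with the kernel of the linking matrix. So $C(\boldsymbol\gamma)$ is a sum of copies of the totally twisted complexes of $Y$. Triangles from $\mathbf 1$ land in the same summand exactly when they define the same Spin$^c$ structure on $X$. Therefore
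$$e(\boldsymbol\gamma)=0\iff\underline F_{X,\mathfrak s}=0\text{ for all }\mathfrak s.\tag{3.3}$$
If $b_1(Y)=0$, then $H(\boldsymbol\gamma)\cong\widehat{HF}(Y)\otimes R$ is free over $R$.

### Two local lemmas

**Lemma 3.1.** *Let $D$ be a nonnegative polygon domain with $n_{w^+}(D)=n_{w^-}(D)=0$, whose side on $\beta^N$ ends in $Q_N$. Suppose the rest of $\partial D$ does not cross the legs between the ends of $Q_N$ and $w^\pm$. Then this side, as a $1$-chain, is a path in $Q_N$.*

*Proof.* Orient both ends of $Q_N$ outwards. At each end, $w^\pm$ lies on the right, so the multiplicity on the right is zero. The coefficient of $\partial D$ at that end is the multiplicity on the left, which is nonnegative. The two coefficients sum to $0$ if the side starts in $Q_N$, and to $-1$ otherwise. So the side starts in $Q_N$ and both coefficients vanish. ∎

For $|k|\le N-1$, let $u_k$ be the point of $Q_N$ with $x=k$. It has $|y|<\frac18$, so it lies on both $\beta$ and $b$.

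Let $\delta_k$ be the line $y=x-k+\frac12$, which is a lift of $\delta$. It meets $Q_N$ in one point $p_k$ if $1-N\le k\le N$, and misses $Q_N$ otherwise.

**Lemma 3.2.** *The points $u_k$ are cycles for $(\beta,\beta^N)$. For $N\ge2$ they are also cycles for $(b,\beta^N)$, the origin $q$ is a cycle for $(\beta^1,\beta^N)$, and:*

* (a) *for $(\delta,\beta,\beta^N)$ and $1-N\le k\le N-2$, we have $\mu_2(r,u_k)=p_k+p_{k+1}$;*
* (b) *for $(\delta,b,\beta^N)$ and $|k|\le N-1$, we have $\mu_2(r,u_k)=p_k$;*
* (c) *for $(\beta,\beta^1,\beta^N)$, we have $\mu_2(u_0,q)=u_0$.*

*Proof.* Lift polygons to the plane. By Lemma 3.1 their $\beta^N$-sides lie in $Q_N$. The lift of $\beta$, $b$ or $\beta^1$ through the point in question meets $Q_N$ only once. So no bigon leaves that point.

(a) A triangle is bounded by $x=k$, $Q_N$ and some $\delta_j$. If $j\ge k+2$, it contains the hole at $(k+\frac12,-\frac12)$. If $j\le k-1$, it contains the hole at $(k-\frac12,\frac12)$.

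For $j=k$ and $j=k+1$ it is an embedded, correctly oriented triangle with convex corners. It meets the lines $x\in\frac12+\mathbb Z$ only where $|y|\le\frac18$, so it contains no basepoint. Each of these two triangles contributes once.

(b) The same list applies. The triangle with $j=k+1$ now includes the finger, so it contains the lift $(k-\frac12,-\frac14)$ of $w^+$. The triangle with $j=k$ is unchanged.

(c) The $\beta^N$-side lies in $Q_N$, so it misses the legs. Lemma 3.1 then applies to the $\beta^1$-side, which must lie in $Q_1$. This leaves only the small triangle at the origin. It is correctly oriented because $|f_N'(0)|>|f_1'(0)|$. ∎

## 4. Telescoping

We first define $N_0$, assuming $b_1(Y)=0$. The curves $\boldsymbol\alpha,\gamma_1,\dots,\gamma_n,\beta_{n+1},\dots,\beta_g$ then form a basis of $H_1(\Sigma;\mathbb R)$. So for each $i\le n$ we can choose a closed $1$-form $\omega_i$ such that:

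* $\omega_i$ has zero period on every $\alpha_k$;
* $\omega_i$ vanishes near $\beta_j$ for $j>n$;
* $\omega_i=\delta_{ij}\,dx+h_{ij}\,dy$ on $T_j$ for $j\le n$.

Up to sign, the constants $h_{ij}$ are the entries of the inverse linking matrix. Put
$$C_i=\sum_{k=1}^g\int_{\alpha_k}|\omega_i|+2\sum_{j=1}^n|h_{ij}|,\qquad N_0=\big\lceil 3+\max_iC_i\big\rceil.\tag{4.1}$$

Write $\boldsymbol\beta^{\mathbf N}$ for the system with $\beta^{N_i}$ in $T_i$.

**Proposition 4.1.** *Let $J$ be any framed link with $e(\boldsymbol\gamma)=0$. Then $e(\boldsymbol\beta^{\mathbf N})=0$ for some $\mathbf N$. If $b_1(Y)=0$, this holds whenever all $N_i\ge N_0$.*

*Proof.* We replace $\gamma_i$ by $\beta^{N_i}$ for $i=1,\dots,n$ in turn. At step $i$, keep $\beta^{N_j}$ in $T_j$ for $j<i$, and keep $\gamma$ in $T_j$ for $i<j\le n$. Write $C[\ell]$, $H[\ell]$ and $e[\ell]$ for the system with the curve $\ell$ in $T_i$. We are given $e[\gamma]=0$, and must prove $e[\beta^N]=0$ for suitable $N\ge2$.

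**Step 1: an identity.** By (3.2), there is $\zeta\in H[\delta]$ with $e[\beta]=\mu_2(\zeta,r)$. Regarding $r$ as a point of $\delta\cap b$, put
$$v=\mu_2(\zeta,r)\in H[b].$$
Neither $\zeta$ nor $v$ depends on $N$.

The curves $\beta$, $b$ and $\beta^N$ lift to closed curves in the cylinder. Index these lifts by $\mathbb Z$, by horizontal translation of the lift through the origin. Each of the three complexes splits according to this index, which we call the *degree*. The class $e[\beta]$ has degree $0$. Write $v=\sum_kv_k$ with $v_k$ of degree $k$. This is a finite sum.

Let $C^{Q_N}\subset C[\beta^N]$ be spanned by the generators whose $i$th coordinate lies in $Q_N$. By Lemma 3.1 it is a subcomplex. By the same lemma, the triangle and quadrilateral maps used below take values in it, since their last input lies in $Q_N$. So the associativity relations below hold in $H_*(C^{Q_N})$.

Let $U_k$ and $V_k$ be the maps $\mu_2(\cdot,u_k)$ from $H[\beta]$ and $H[b]$, respectively, to $H_*(C^{Q_N})$. Both lower degree by $k$. Associativity and Lemma 3.2(a),(b) give
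$$U_k\,e[\beta]=V_kv+V_{k+1}v\qquad(1-N\le k\le N-2).$$
Sum over $k$ and take the part of degree $0$:
$$U_0\,e[\beta]=V_{1-N}(v_{1-N})+V_{N-1}(v_{N-1}).\tag{4.2}$$

For large $N$ the right side is zero. The left side maps to $e[\beta^N]$ under the inclusion of $C^{Q_N}$. This proves the first assertion.

**Step 2: the bound.** Suppose $b_1(Y)=0$ and $N\ge N_0$. We construct a real grading that separates the two sides of (4.2).

Let $\ell_j$ be the leg ending at $w_j^+$. Orient it so that $\beta^{N_j}$, oriented upwards, has intersection number $N_j$ with it. For a path $\sigma$ put
$$\omega(\sigma)=\int_\sigma\omega_i-\sum_{j<i}\frac{h_{ij}}{N_j}\,(\sigma\cdot\ell_j).$$
This vanishes on the boundary of every domain that avoids the basepoints. It also vanishes on each $\alpha_k$, and on the chosen curve in each $T_j$ with $j\ne i$.

Choose primitives of $\omega$ on these curves. The oscillation of the primitive is at most $\int_{\alpha_k}|\omega_i|$ on $\alpha_k$, at most $2|h_{ij}|$ on $\beta^{N_j}$, and zero on the others. On translates, choose the primitives to agree at the top intersection points.

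In $T_i$ use the function $x+h_{ii}y$ on the following lifted arcs: $Q_N$, $Q_1$, and the arcs $b_k$ for $k=\pm(N-1)$. Here $b_k$ is the lift through $u_k$ of $b$ cut open at the leg. On all these arcs $|y|\le1$.

Define the grading of a generator by summing, over its points, the primitive on the non-$\boldsymbol\alpha$ curve minus the primitive on the $\boldsymbol\alpha$-curve. It equals the $x$-coordinate of the $i$th point plus a number in a fixed interval $I$. Allowing for the small translates, $I$ has length less than $C_i+\frac12$.

A polygon preserves this grading if its sides in $T_i$ stay in the chosen arcs. This holds in three cases.

* It holds for the differential of $C^{Q_N}$, by Lemma 3.1.
* It holds for $V_k$. The $\beta^N$-side lies in $Q_N$. So along the leg to $w^+$ the multiplicity can jump only across $b$. It is zero at both ends of the leg, so the $b$-side does not cross the leg.
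* It holds for $\mu_2(\cdot,q)\colon C^{Q_1}\to C^{Q_N}$, by Lemma 3.1 applied first to $\beta^N$ and then to $\beta^1$.

By Lemma 3.2(c), the left side of (4.2) is the image under $\mu_2(\cdot,q)$ of a cycle in $C^{Q_1}$. Since $|x|\le\frac34$ on $Q_1$, it is supported in gradings $[-\frac34,\frac34]+I$.

Since $|x-k|\le\frac34$ on $b_k$, the right side is supported in gradings $\pm(N-1)+[-\frac34,\frac34]+I$. These sets miss the previous one, because $N\ge C_i+3$. So both sides of (4.2) vanish. ∎

## 5. The knots $K_{\mathbf N}$

### Construction

Let $m=2n$. Rename the points $w_i^\pm$ as $w_1,\dots,w_m$, in the counterclockwise order of their legs at $z$, with indices mod $m$. Place $z_j$ near $z$, in the sector between the legs to $w_{j-1}$ and $w_j$.

Join $z_j$ to $w_j$ by an arc $a_j$, and to $w_{j-1}$ by an arc $d_j$, both running beside the legs. These arcs form a circle $K_0$ bounding a thin disc around the legs.

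Let $\rho$ be the diffeomorphism that pushes each $w_i^\pm$ around its horizontal circle $N_i$ times in the direction $\pm x$. We may take it to be supported in the tori, with $\rho(\beta_i)=\beta^{N_i}$ and $\rho(\gamma_i)=\gamma_i$.

**Definition.** The knot $K_{\mathbf N}$ is the union of the arcs $a_j$, pushed slightly into $U_\alpha$, and the arcs $\rho(d_j)$, pushed slightly into $U_\beta$. When $J$ is the mirror of $L$ as in Lemma 2.1, $K_{\mathbf N}(L)$ is the mirror of $K_{\mathbf N}$.

The arc $\rho(d_j)$ ending at $w_i^\pm$ is a spiral with $N_i$ turns. It is obtained by laying $N_i$ horizontal circles over $K_0$ and resolving their crossings with $d_j$. These circles are parallel copies of $\gamma_i$, oriented oppositely for $w_i^+$ and $w_i^-$. The disc bounded by $K_0$ misses the circles and the interiors of the bands. This has two consequences.

First, $K_{\mathbf N}$ is a fusion of $J[N]$ whenever $N\ge\max N_i$. Indeed, any extra pair of opposite copies can be fused to a split unknot and then absorbed. By (T2),
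$$\tau_{bot}(J[N])\le\tau(K_{\mathbf N}).\tag{5.1}$$

Second, $K_{\mathbf N}$ bounds a disc $\Delta$ in $Y$. It consists of the disc of $K_0$, the bands, and meridian discs of the surgery tori. It has zero intersection number with each core. Tubing along the cores gives a homologous Seifert surface disjoint from $J$. So (T3) applies, with the Alexander grading in $Y$ computed from $\Delta$.

### A subcomplex of the knot Floer complex

For $j<m$, let $\alpha_j'$ and $\beta_j'$ bound thin neighbourhoods of $a_j$ and $\rho(d_j)$. Adding these curves to $(\boldsymbol\alpha,\boldsymbol\beta^{\mathbf N})$ gives a diagram for $K_{\mathbf N}$ with basepoints $z_1,w_1,\dots,z_m,w_m$.

Let $\widetilde C$ be its untwisted complex, with the $z_j$ blocked and with the Alexander filtration. By [MOS], it is filtered homotopy equivalent to $\widehat{CFK}(K_{\mathbf N})\otimes V^{\otimes(m-1)}$, where $V$ has generators in bigradings $(0,0)$ and $(-1,-1)$. So the *bottom class*, meaning the nonzero homology class of lowest Maslov degree, has filtration level
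$$\tau(K_{\mathbf N})+1-m.\tag{5.2}$$

The curves $\alpha_j'$ and $\beta_j'$ meet twice near $z_j$. Let $\theta_j$ be the intersection point facing $z$, and put $\boldsymbol\theta=(\theta_1,\dots,\theta_{m-1})$.

Let $B=\widehat{CF}(\boldsymbol\alpha,\boldsymbol\beta^{\mathbf N},z)$. This is an untwisted complex for $S^3$, in which discs *may* cross the $w_j$.

**Lemma 5.1.** *The map $\mathbf y\mapsto\mathbf y\times\boldsymbol\theta$ embeds $B$ as a subcomplex of $\widetilde C$. It sends the generator of $H_*(B)$ to the bottom class.*

*Proof.* The small bigon containing $z_j$ leaves $\theta_j$, by the counterclockwise ordering. The opposite quadrant lies in the region containing $z$ and $z_m$. So both outgoing quadrants at $\theta_j$ are blocked.

It follows that a nonnegative domain leaving $\mathbf y\times\boldsymbol\theta$ has multiplicity zero in all four quadrants at each $\theta_j$. It fixes $\boldsymbol\theta$ and has no boundary on the added curves. Its holomorphic representatives are those counted in $B$, times constant discs. This proves the first claim. The same argument applied to periodic domains gives admissibility.

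For the second claim, forget the $w_j$. Shrink $\alpha_j'$ and $\beta_j'$ along their arcs to small circles about $z_j$, by isotopies that are fixed near $z$ and the $z_j$. By the same corner argument, the continuation maps and their homotopies preserve the subcomplex. So they restrict to homotopy equivalences on it. The final complex is $B\otimes V^{\otimes(m-1)}$, and $\boldsymbol\theta$ is the lowest generator of the second factor. ∎

Let $\mathbf u\in\mathbb T_\beta\cap\mathbb T_{\beta^{\mathbf N}}$ be the corner defining $e(\boldsymbol\beta^{\mathbf N})$.

**Lemma 5.2.** *If $\psi\in\pi_2(\mathbf x,\mathbf u,\mathbf y)$ is a triangle class for $(\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\beta^{\mathbf N})$ with $n_z(\psi)=0$, then*
$$A(\mathbf y\times\boldsymbol\theta)=1-m-n_w(\psi).$$

*Proof.* Add translates $\gamma_j'$ of the $\beta_j'$ to $\boldsymbol\gamma$. This gives a triple for surgery on $J$ compatible with $K_{\mathbf N}$. We use the name $\boldsymbol\theta$ also for the nearby points of $\alpha_j'\cap\gamma_j'$.

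We claim that $A(\mathbf y'\times\boldsymbol\theta)=1-m$ for every $\mathbf y'\in\mathbb T_\alpha\cap\mathbb T_\gamma$. Unwind the spirals by sliding them across the discs bounded by the $\gamma_i$. This retracts $\Delta$ to the disc of $K_0$. On the diagram it consists of isotopies of the $\gamma_j'$ and handleslides of them over the $\gamma_i$. These moves avoid the basepoints and leave the points of $\mathbf y'\times\boldsymbol\theta$ in place. So they preserve its relative Spin$^c$ structure.

The resulting diagram is the connected sum of $(\boldsymbol\alpha,\boldsymbol\gamma)$ with a planar diagram of the unknot. The planar diagram has complex $V^{\otimes(m-1)}$, with lowest generator $\boldsymbol\theta$. This proves the claim.

Since $H_1(X)=0$, there is a triangle class $\psi'$ for $(\boldsymbol\alpha,\boldsymbol\beta^{\mathbf N},\boldsymbol\gamma)$ from $\mathbf y$ to some $\mathbf y'$, with the standard third corner and $n_z(\psi')=0$. Add small triangles at the $\theta_j$. Then (T3) gives
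$$A(\mathbf y\times\boldsymbol\theta)=1-m+n_w(\psi').$$

In each $T_i$, the middle corners of $\psi$ and $\psi'$ are both the origin. So the $\beta^{N_i}$-boundary of the sum of their domains is a multiple of the closed curve $\beta^{N_i}$. The rest of its boundary misses the legs. By (3.1), $n_w(\psi)+n_w(\psi')=0$. ∎

**Proposition 5.3.** *We always have $\tau(K_{\mathbf N})\le0$. If $e(\boldsymbol\beta^{\mathbf N})=0$, then $\tau(K_{\mathbf N})<0$.*

*Proof.* Filter $B$ by $A(\mathbf y\times\boldsymbol\theta)+m-1$. The differential $\partial_0$ of the associated graded complex counts discs with $n_w=0$.

In the cylinder, the curves $x=0$ and $x=f_N(y)$ meet twice and bound two bigons, both leaving the origin. So when the $w_j$ are ignored, $\mathbf u$ is the top cycle for the isotopic systems $\boldsymbol\beta$ and $\boldsymbol\beta^{\mathbf N}$. Let
$$\Phi\colon\widehat{CF}(\boldsymbol\alpha,\boldsymbol\beta,z)\to B$$
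be the untwisted triangle map with corner $\mathbf u$, with only $z$ blocked. It is therefore a quasi-isomorphism.

By Lemma 5.2, $\Phi(\mathbf 1)$ has filtration level at most $0$. Lemma 5.1 and (5.2) give $\tau(K_{\mathbf N})\le0$.

By Lemma 5.2 again, the part of $\Phi(\mathbf 1)$ in level $0$ counts the triangles with $n_w=0$. It is the specialization at $t_1=\dots=t_n=1$ of the cycle defining $e(\boldsymbol\beta^{\mathbf N})$. If that class vanishes, this part equals $\partial_0\chi$ for a chain $\chi$ of level $0$. Then $\Phi(\mathbf 1)+\partial\chi$ generates $H_*(B)$ and has negative level. Hence $\tau(K_{\mathbf N})<0$. ∎

**Proof of Theorem B.** By (5.1) and Proposition 5.3,
$$\tau_{bot}(J[N])\le\tau(K_{\mathbf N})\le0\qquad(N\ge\max N_i).$$
If (1) holds, Lemma 2.2 shows that both invariants are zero.

If (1) fails, then $e(\boldsymbol\gamma)=0$ by (3.3). Propositions 4.1 and 5.3 give an $\mathbf N$ for which both invariants are negative. When $b_1(Y)=0$, every $\mathbf N$ with all $N_i\ge N_0$ has this property. ∎

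**Proof of Theorem A.** Apply Theorem B to the mirror of $L$, and use Lemma 2.1 and (T1). ∎

## 6. Proof of Theorem C

By naturality under contact $(+1)$-surgery, if $c$ vanishes for a sublink then it vanishes for $L$. Throughout, $J$ is the mirror of $L$.

**Part (1).** Recall that $tb+|rot|\le2\tau-1$ [Pl].

Suppose first that $tb(K)=2\tau(K)-1$ and $\varepsilon(K)=1$. Then $rot(K)=0$. For such a knot, [MT, Theorem 1.2] shows that contact $\frac12$-surgery has nonzero invariant. This is $(+1)$-surgery on $K$ and its Legendrian push-off. Their linking number $tb(K)$ is odd, hence nonzero. This proves "only if".

For "if", we may assume $L=K\cup L_2$ with linking number $l\ne0$, and $c(\xi_K)\ne0$. Golla's theorem and the hypothesis then give $\varepsilon(K)=0$. Hence $\tau(K)=0$, $tb(K)=-1$ and $\det\Lambda=-l^2\neq 0$.

Consider (3.2) in $T_1$, with $\beta$ in $T_2$. Its first map $G$ comes from the $(-1)$-trace of $K$, turned upside down. Since $\varepsilon(K)=0$, the hat map of this trace is nonzero exactly in the two Spin$^c$ structures whose Chern class evaluates to $\pm1$ on a generator [HMP, §4.1].

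Call the corresponding untwisted components of $G$ by $G_+$ and $G_-$. Since $c(\xi_K)\ne0$, the untwisted exact triangle gives $G_++G_-=0$. The two Spin$^c$ structures differ by a triply periodic domain with coefficient $\pm1$ on $\delta$. So, up to a unit, $G=(1+t_1)G_+$, and its image is $(1+t_1)R$.

By exactness, $1+t_1$ annihilates $e(\gamma_1,\beta_2)$. It therefore annihilates $e(\boldsymbol\gamma)$. But $H(\boldsymbol\gamma)$ is free over $R$, so $e(\boldsymbol\gamma)=0$. By (3.3) and Lemma 2.1, $c(\xi_L)=0$.

**An inequality.** We claim that if $c(\xi_L)\ne0$, then for every orientation of $L$,
$$2\tau(L)\le\sum_{i,j}\Lambda_{ij}=tb(L)+n,\tag{6.1}$$
where $tb(L)=\sum_i tb(L_i)+2\sum_{i<j}lk(L_i,L_j)$.

We use the relative adjunction inequality [HR, Theorem 1]. Suppose $\widehat F_{W,\mathfrak s}(a)=a'\ne0$, and $S\subset W$ is a cobordism between null-homologous knots $K$ and $K'$. Then
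$$\langle c_1(\mathfrak s),[S]\rangle+[S]^2+2\tau_{a'}(K')-2\tau_a(K)\le2g(S).$$

Some untwisted map $\widehat F_{X,\mathfrak s}$ is nonzero. A framed push-off of $J$ bounds disjoint discs in $X$, parallel to the cores of the handles. Knotify as in Lemma 2.2. The discs and bands form one disc, whose square is $-\sum\Lambda_{ij}$. Puncture it to obtain an annulus $S$ ending at a local unknot.

Apply the inequality to the bottom Floer class and the map $\widehat F_{X,\mathfrak s}\otimes\mathrm{id}$. With (T1) it gives
$$2\tau(L)+\langle c_1(\mathfrak s),[S]\rangle\le\sum\Lambda_{ij}.$$
Reversing all orientations negates only the Chern class term. This proves (6.1).

**Part (2).** We may assume $n=2$. Orient $L$ so that the $k\ge1$ crossings where $L_1$ passes under $L_2$ are negative. Then $lk(L_1,L_2)=-k$.

Let $K$ be the oriented resolution of one of these crossings. It is a fusion of $L$. Changing the other $k-1$ crossings turns $K$ into a band sum of the split link $L_1\sqcup L_2$. Such a band sum is concordant to $L_1\#L_2$ [Mi]. A crossing change alters $\tau$ by at most one, so
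$$\tau(L)\ge\tau(K)\ge\tau(L_1)+\tau(L_2)-k+1.$$

If $c(\xi_L)\ne0$, then (6.1) and $tb(L_i)+1\le2\tau(L_i)$ give $\tau(L)\le\tau(L_1)+\tau(L_2)-k$. This is a contradiction.

**Part (3).** We may assume that $L$ is non-split and alternating, with $n\ge2$. Orient it so that a reduced alternating diagram has $c_->0$ negative crossings. This is possible because some crossing involves two different components.

Normalize the signature so that the right-handed trefoil has $\sigma=-2$. By [Ng], the maximal Thurston–Bennequin number of this link type is $-\sigma-1-c_-$. By [HR, Theorem 2], $2\tau(L)=n-1-\sigma$. Hence
$$tb(L)+n\le2\tau(L)-c_-<2\tau(L).$$
So (6.1) fails, and $c(\xi_L)=0$. ∎
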